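\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Fa}{\mathfrak{F}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbf{1}_{\mathbb P}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\allowdisplaybreaks

\begin{document}

\title[A ternary Diophantine inequality in primes]{On a ternary Diophantine
inequality with a prime, a prime square and a real power of a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<k<7/4$. We show that a form $\lambda_1p_1+\lambda_2p_2^2+\lambda_3p_3^k$,
with non-zero real coefficients of mixed signs and $\lambda_1/\lambda_2$
irrational, comes within $(\max_jp_j)^{-\psi}$ of any given real number for
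infinitely many triples of primes, where $\psi=\psi(k)>0$. For $k<3/2$ one may
take any $\psi<\min\{1/8,(3-2k)/(6k)\}$. The previous range was $1<k<33/29$,
with exponents below $1/18$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the values at prime arguments of the form
$\lambda_1p_1+\lambda_2p_2^2+\lambda_3p_3^k$, for real $k>1$. Languasco and
Zaccagnini \cite{LZ} solved the inequality \eqref{main} below for $1<k<33/29$
and $\psi<(33-29k)/(72k)$. We enlarge both the range and the exponent.

\begin{Theorem}\label{T1}
For every $k\in(1,7/4)$ there is $\psi>0$ with the following property. If the
non-zero real numbers $\lambda_1,\lambda_2,\lambda_3$ do not all have the same
sign, $\lambda_1/\lambda_2\notin\mathbb Q$ and $\varpi\in\R$, then infinitely
many triples of primes satisfy
\begin{equation}\label{main}
 \bigl|\lambda_1p_1+\lambda_2p_2^2+\lambda_3p_3^k+\varpi\bigr|
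 \le\bigl(\max_jp_j\bigr)^{-\psi}.
\end{equation}
For $1<k<3/2$, every $\psi<\min\{1/8,(3-2k)/(6k)\}$ is admissible.
\end{Theorem}

On the range of \cite{LZ} this minimum exceeds $7/66$, whereas the exponent
there is less than $1/18$. We know of no earlier improvement for this form.
Gambini, Languasco and Zaccagnini \cite{GLZ} treat the form with $p_2$ in place
of $p_2^2$, and Gambini \cite{Ga} the one with a further prime square. We do not
reach the natural limit $k<2$ of the circle method, and we give no numerical
value of $\psi$ for $k\ge3/2$; see \S\ref{remark}.

We work with the method of Davenport and Heilbronn \cite{DH}. For $k<3/2$ the
main input is the large values argument of Hal\'asz, Montgomery and Huxley
\cite{Hu}. For larger $k$ we first replace $p_2$ by a structured variable, using
the many factorizations of $p_2^2-p_2'^2$ when it has a prescribed smooth
divisor. The idea of controlling a binary quadratic form in primes by Gowers
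norms comes from Green and Sawhney \cite{GS}. We then obtain type I and type II
estimates for $p_1$ and $p_3$, and finish with a sieve in the spirit of Harman
\cite{Ha} and Ford and Maynard \cite{FM}. The bound that we need for the Gowers
norm is Theorem~\ref{T2} of \S\ref{gowers}. Its proof is a degree lowering
argument, a strategy due to Peluse \cite{Pe}.

\section{Proof of Theorem \ref{T1}}

After dividing by $-\lambda_1$ we may suppose that $\lambda_1=-1$. Then
$\lambda=\lambda_2$ is irrational, and $\lambda t_2^2+\lambda_3t_3^k=1$ for some
$t_2,t_3>0$. Let $b$ run through the denominators of the convergents of
$\lambda$, let $0<\psi<1/8$, and put
\[
 X=b^2,\quad N=\tfrac23t_2X^{1/2},\quad P=t_3X^{1/k},\quad H=X^\psi,\quad
 \Lg=\log X,\quad R=H\Lg^3 .
\]
We write $A\lesssim B$ for $|A|\le X^{o(1)}B$, and $m\sim M$ for $M<m\le2M$.
Implied constants may depend on all fixed parameters.

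Fix a small $\delta>0$. Throughout, $F$, $f$, $g$ are real weights restricted to
the integers of $(X,(1+\delta)X]$, $(N,2N]$, $(P,(1+\delta)P]$ respectively,
with $F,g\ll1$ and $f\lesssim1$. We denote by $\pr$ the indicator of the primes,
and put $f_0(x)=\pr(x)\log x$. Let
\[
 S_1(\alpha)=\sum_nF(n)e(-n\alpha),\quad
 S_2(\alpha)=\sum_xf(x)e(\lambda x^2\alpha),\quad
 S_3(\alpha)=\sum_yg(y)e(\lambda_3y^k\alpha).
\]
Let $\Phi$ be the bump function $\exp(-1/(1-4t^2))$ on $|t|<1/2$, normalized to
have integral $1$, and let $K(\alpha)=\widehat\Phi(\alpha/H)^2$. Then
$0\le K\le1$, while $\widehat K$ is non-negative, is $O(H)$, is supported in
$[-1/H,1/H]$ and has integral $1$. For $\X\subset\R$ set
\[
 I(F,f,g;\X)=\int_\X S_1(\alpha)S_2(\alpha)S_3(\alpha)K(\alpha)e(\varpi\alpha)\dx\alpha,
\]
so that
\begin{equation}\label{count}
 I(F,f,g;\R)=\sum_{n,x,y}F(n)f(x)g(y)\widehat K(\lambda x^2+\lambda_3y^k+\varpi-n).
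\end{equation}
It suffices to show that $I(\pr,f_0,\pr;\R)>0$ for large $b$, since constant
factors in \eqref{main} are absorbed by an arbitrarily small decrease of $\psi$.

The major arc is $\M=\{|\alpha|\le X^{-7/8}\}$ and the intermediate arc is
$\m=\{X^{-7/8}<|\alpha|\le R\}$. As $K(\alpha)\ll\exp(-c_0|\alpha/H|^{1/2})$ with
$c_0>0$, the trivial arc $|\alpha|>R$ is negligible in all that follows.

\begin{Lemma}\label{lattice}
For $t>0$ there are $O(t^2)$ integer pairs $(w,w')\ne(0,0)$ with
$|w|\le tX^{1/2}$ and $|\lambda w-w'|\le tX^{-1/2}$. Moreover, for integers
$j\neq0$,
\begin{equation}\label{blocks}
 \#\{|w|\le4N^2:\|\lambda w\|\le1/H\}\ll X/H,\qquad
 \sum_{1\le s\le N}\min(N,\|\lambda js\|^{-1})\lesssim|j|N .
\end{equation}
\end{Lemma}

\begin{proof}
If $0<|w|<b/2$, then $\|\lambda w\|\ge1/b-|w|/b^2>1/(2b)$. Hence the points
$(w/b,b(\lambda w-w'))$ are $1/2$-separated, which gives the first claim. Also,
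as $w$ runs over $b$ consecutive integers, $\lambda w$ falls $O(1)$ times in any
arc of length $1/b$. Summing over such blocks gives \eqref{blocks}.
\end{proof}

\begin{Lemma}\label{mean}
Let $A>0$, $\gamma>1$ and $|a_m|\le1$. Then
\begin{gather}
 \int_{-A}^A|S_1|^2\dx\alpha\ll(A+1)X,\qquad
 \int_{-A}^A|S_3|^2\dx\alpha\ll(A+P/X)P,\label{L2}\\
 \int_{-A}^A\Bigl|\sum_{m\sim M}a_me(\theta m^\gamma)\Bigr|^4\dx\theta
 \ll_\eps M^\eps(AM^2+M^{4-\gamma}).\label{L4}
\end{gather}
In particular $\int_\m|S_3|^4\lesssim HP^4/X$. If $G_d$ denotes $S_3$ with
$g(y)=\mathbf 1_{d\mid y}$, where $d\le P^{1/2}$, then
\begin{equation}\label{smooth}
 \int_\m|G_d|^4\dx\alpha\lesssim H^2P^4X^{-8/7}.
\end{equation}
\end{Lemma}

\begin{proof}
The bounds \eqref{L2} are the mean value theorem for well-spaced frequencies.
Robert and Sargos \cite[Theorem 2]{RS} showed that
$|m_1^\gamma+m_2^\gamma-m_3^\gamma-m_4^\gamma|\le\eta M^\gamma$ has
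$O(M^\eps(M^2+\eta M^4))$ solutions with $m_i\sim M$, and this gives \eqref{L4}.

For \eqref{smooth}, take $|\alpha|\sim A$ and put $T=AX$, $P'=P/d$. If $T/P'$ is
less than a small constant, then $G_d\ll P/T$ by the Kusmin--Landau inequality.
These $\alpha\in\m$ contribute $O(P^4X^{-11/8})$. Otherwise the $B$-process
\cite[Lemma 3.6]{GK} expresses $G_d$, with an error $\lesssim P'^{1/2}$, as a
weighted sum of $e(\pm\theta m^\gamma)$ over an interval of integers
$m\asymp M=T/P'$. Here $\gamma=k/(k-1)$, and $\theta\asymp TM^{-\gamma}$ is
proportional to $|\alpha|^{-1/(k-1)}$. The weights have size $P'T^{-1/2}$ and are
monomials in $|\alpha|$ and $m$. We remove the dependence of the interval on
$\alpha$ by completion, at a logarithmic cost, and apply \eqref{L4} in the
variable $\theta$. This gives
\[
 \int_{|\alpha|\sim A}|G_d|^4\dx\alpha\lesssim
 AP'^4T^{-2}(M^2+M^4/T)=A(P'^2+T)\lesssim H^2P^2 .
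\]
This is enough, because $P^2\gg X^{8/7}$.
\end{proof}

We shall also use the periodicity of $S_1$. Put
\[
 U(\alpha)=\sum_{j\in\mathbb Z}(K|S_2|^2)(\alpha+j),\qquad
 V_\X(\alpha)=\sum_{j:\ \alpha+j\in\X}(K|S_3|^2)(\alpha+j).
\]
Since $\sum_jK(\alpha+j)\ll H$, Cauchy's inequality yields
\begin{equation}\label{UV}
 |I(F,f,g;\X)|^2\ll X\int_0^1UV_\X\dx\alpha,\qquad
 \int_0^1V_\X^2\dx\alpha\ll H\int_\X|S_3|^4\dx\alpha .
\end{equation}
The Fourier coefficients of $U$ are
$u(m)=\sum_{x_1,x_2}f(x_1)f(x_2)\widehat K(\lambda(x_1^2-x_2^2)-m)$. Here $m$
determines $x_1^2-x_2^2$, so the divisor bound and \eqref{blocks} give
\begin{equation}\label{u}
 u(0)\lesssim HN,\qquad\sum_{m\ne0}|u(m)|^2\lesssim HX .
\end{equation}

\subsection{The major arc}

Take $f=f_0$ and let $T_2(\alpha)=\int_N^{2N}e(\lambda t^2\alpha)\dx t$. The Prime
Number Theorem holds in intervals of length $N^{2/3}$, with a saving of any power
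of $\Lg$ \cite{Hu}. For $\alpha\in\M$ the phase varies by $O(X^{-1/24})$ on such
an interval, so $S_2=T_2+O(N\Lg^{-10})$. By \eqref{L2} we have
$\int_\M|S_1S_3|\ll P$, and hence replacing $S_2$ by $T_2$ costs
$O(NP\Lg^{-10})$.

We may then extend the integral to $\R$: by \eqref{L2} and
$T_2\ll N/(X|\alpha|)$, each dyadic piece of $\m$ contributes $O(NPX^{-1/16})$.
The complete integral equals
\[
 \sum_{n,y}F(n)g(y)\int_N^{2N}\widehat K(\lambda t^2+\lambda_3y^k+\varpi-n)\dx t .
\]
The argument of $\widehat K$ vanishes at a point $t=\frac32N(1+O(\delta))$.
Therefore
\begin{equation}\label{major}
 I(F,f_0,g;\M)=\frac1{3|\lambda|N}\sum_{n,y}F(n)g(y)\bigl(1+O(\delta)\bigr)+O(NP\Lg^{-10}),
\end{equation}
where the constant in $O(\delta)$ is independent of $\delta$. For $F=g=\pr$ the
right-hand side is $\gg NP\Lg^{-2}$.

\subsection{The intermediate arc for $k<3/2$}

Let $F=g=\pr$, $f=f_0$ and $\psi<\min\{1/8,(3-2k)/(6k)\}$. We show that $\m$
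contributes $O(NPX^{-\eps})$ for some $\eps>0$. With \eqref{major}, this proves
the last assertion of Theorem~\ref{T1}.

The first and second derivative tests give
$G_1(\alpha)\ll P/(1+X|\alpha|)+(X|\alpha|)^{1/2}$. Suppose that $|S_3|>Y$ at $J$
points $\alpha_i$ which are $1/X$-spaced and lie in an interval of length $T/X$.
By Cauchy's inequality,
\[
 J^2Y^2\ll P\sum_{i,j}|G_1(\alpha_i-\alpha_j)|\ll JP^2\Lg+J^2PT^{1/2}.
\]
With $T=Y^4/(P^2\Lg)$ we get $J\lesssim P^2/Y^2$. Covering $\m$ by such
intervals, and using also \eqref{L2}, we find that
\[
 \operatorname{meas}\{\alpha\in\m:|S_3|>Y\}\lesssim
 \min\Bigl(\frac{P^2}{XY^2}+\frac{HP^4}{Y^6},\ \frac{HP}{Y^2}\Bigr).
\]
Let $\m_1$ be the part of $\m$ where $|S_3|^4\le HXP^2$, and let $\m_2$ be the
rest. A dyadic dissection in $Y$ gives
\[
 \int_{\m_1}|S_3|^4\dx\alpha\lesssim HP^{5/2},\qquad
 \int_{\m_2}|S_3|^2\dx\alpha\lesssim P^2/X .
\]
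We separate the constant term of $U$ and use \eqref{L2}, \eqref{UV} and
\eqref{u}:
\[
 |I(F,f,g;\m_1)|^2\lesssim X\bigl(H^2NP+H^{3/2}X^{1/2}P^{5/4}\bigr).
\]
This is smaller than $N^2P^2$ by a power of $X$, because
$\psi<(3-2k)/(6k)<(2-k)/(4k)$.

For $\m_2$, choose $\psi<\psi_1<\psi_2<1/8$ and put $H_i=X^{\psi_i}$. We claim
that at each point of $\m$ either $|S_1|\le XH_1^{-1/2}$ or
$|S_2|\le NH_1^{-1/2}$. Dirichlet's theorem provides reduced fractions $a_i/q_i$
with
\[
 q_1\le X/H_2,\quad|q_1\alpha-a_1|\le H_2/X,\qquad
 q_2\le X/H_2^2,\quad|q_2\lambda\alpha-a_2|\le H_2^2/X.
\]
The estimates of Vaughan \cite[Theorem 3.1]{Va} and Ghosh \cite[Theorem 2]{Gh}
give
\[
 S_1\lesssim X\bigl(q_1^{-1}+X^{-2/5}+q_1/X\bigr)^{1/2},\qquad
 S_2\lesssim N\bigl(q_2^{-1}+X^{-1/4}+q_2/X\bigr)^{1/4}.
\]
If the claim fails, then $q_1\le H_2$ and $q_2\le H_2^2$. As $\alpha\notin\M$ we
have $a_1\ne0$. Thus $0<|a_1q_2|\ll H_2^4$ and
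$|\lambda a_1q_2-a_2q_1|\ll H_2^3/X$, which contradicts Lemma~\ref{lattice} with
$t=o(1)$. The claim and \eqref{u} now give
\[
 \int_\m|S_1S_2|^2K\dx\alpha\ll
 \int_0^1\min\Bigl(|S_1|^2,\frac{X^2}{H_1}\Bigr)U\dx\alpha+\frac{N^2HX}{H_1}
 \lesssim HNX+X^2\Bigl(\frac H{H_1}\Bigr)^{1/2}.
\]
This is smaller than $X^2$ by a power of $X$, and Cauchy's inequality gives the
required bound on $\m_2$.

\subsection{The intermediate arc for $k<7/4$}

Let $\rho(n,z)$ be the indicator of the integers with no prime factor below $z$.

\begin{Lemma}\label{minor}
There is $\psi=\psi(k)>0$ such that $I(F,f_0,g;\m)\ll NP\Lg^{-10}$ in each of the
following cases:
\begin{enumerate}
\item[(A)] $F(n)=\sum_{dm=n,\ d\le X^{4/7}}c_d\,\rho(m,X^{1/7})$ with
$|c_d|\le1$, and $g$ is arbitrary;
\item[(B)] $g(y)=\rho(y,P^{1/4})$, and $F$ is arbitrary.
\end{enumerate}
\end{Lemma}

Put $\kappa=\min\{1/100,(1/k-4/7)/4\}$ and $\sigma=\kappa/100$.
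Theorem~\ref{T2}, with $\eps=\sigma/100$, gives a decomposition
$f_0=f^\sharp+f^\flat$ and a number $c>0$. We take $\psi=\min(c,\sigma)/100$.

Let $D$ be the product of the first $r=\lceil(\log\Lg)^2\rceil$ odd primes. Then
$D\lesssim1$, while $2^r$ exceeds every fixed power of $\Lg$. We multiply
$f^\sharp$ and $f^\flat$ by $\mathbf 1_{(x,D)=1}$. This function is a combination
of linear phases with coefficients of total size at most $2^r$, so the bounds of
Theorem~\ref{T2} for the two norms persist up to a factor $X^{o(1)}$. It remains
to bound $I^\flat=I(F,f^\flat,g;\m)$ and $I^\sharp=I(F,f^\sharp,g;\m)$.

\subsection{Bound for $I^\flat$}\label{flat}

Here $f=f^\flat$, and both $F$ and $g$ are arbitrary. Since
$S_2\ll N\|f\|_{U^3}\lesssim N^{1-c}$, the major arc contributes
$\lesssim N^{1-c}P$. By \eqref{UV} it is enough to prove
\begin{equation}\label{goal}
 \int_0^1UV_\R\dx\alpha\ll P^2\Lg^{-20}.
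\end{equation}
The squares of the units modulo $D$ occupy at most $D2^{-r}$ classes. We split
$S_2$ according to the class of $x^2$ and apply Cauchy's inequality. This gives
\[
 \int_0^1UV_\R\dx\alpha\le D2^{-r}\sum_m|u_D(m)v(m)|,
\]
where $v(m)$ are the Fourier coefficients of $V_\R$, and $u_D(m)$ is $u(m)$ with
the extra condition $x_1^2\equiv x_2^2\pmod D$. The bounds \eqref{u} hold for
$u_D$ as well. Also $v(0)\ll HP$. Since $\widehat K\ge0$, we have
\[
 v(m)\ll\int_\R|G_1|^2Ke(-m\alpha)\dx\alpha\ll\frac{P^2}X+|v_1(m)|,
\]
where $v_1(m)$ is the integral over $\m$. By Parseval's identity, \eqref{UV} and
\eqref{smooth}, we have $\sum_m|v_1(m)|^2\lesssim H^3P^4X^{-8/7}$. So $v_1$ and the
term $m=0$ each contribute $\lesssim H^2P^2X^{-1/14}$, and
\begin{equation}\label{reduce}
 \int_0^1UV_\R\dx\alpha\ll\frac{DP^2}{2^rX}\,\Sigma+P^2X^{-1/20},\qquad
 \Sigma=\sum_{m\ne0}|u_D(m)| .
\end{equation}

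In $u_D(m)$ each prime factor of $D$ divides exactly one of $x_1\pm x_2$. Hence
$x_1-x_2=d_1s$ and $x_1+x_2=d_2t$ for a unique factorization $D=d_1d_2$. Put
\[
 \Delta(\theta)=\sum_m\widehat K(\theta-m)=\sum_hK(h)e(h\theta),\qquad
 \Psi_{d_1}(s,t)=f\Bigl(\frac{d_2t+d_1s}2\Bigr)f\Bigl(\frac{d_2t-d_1s}2\Bigr),
\]
with $f=0$ off the integers. Summing over $0<|s|\le N$, $0<t\le4N$,
$|st|\le4N^2/D$, we get
\[
 \Sigma\le\sum_{s,t}\Delta(\lambda Dst)\Bigl|\sum_{d_1\mid D}\Psi_{d_1}(s,t)\Bigr|
 \le\Sigma_0^{1/2}\Bigl(\sum_{d_1,d_1'\mid D}\sum_{s,t}
 \Delta(\lambda Dst)\Psi_{d_1}\Psi_{d_1'}\Bigr)^{1/2},
\]
where $\Sigma_0=\sum_{s,t}\Delta(\lambda Dst)$. We expand $\Delta$ in its Fourier
series. By \eqref{blocks}, the terms $h\ne0$ contribute $\lesssim H^2N$ to
$\Sigma_0$, so $\Sigma_0\ll X\Lg/D$.

The terms with $d_1=d_1'$ add up to at most
\[
 \sum_{x_1}f(x_1)^4\sum_{\substack{x_2\sim N\\ x_2^2\equiv x_1^2\ (D)}}
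 \Delta(\lambda(x_1^2-x_2^2)).
\]
Here $x_2$ runs over $2^r$ classes modulo $D$. On each of them, Weyl differencing
and \eqref{blocks} give $\sum e(h\lambda x_2^2)\lesssim(HN)^{1/2}$ for
$0<|h|\le R$. So the inner sum is $O(2^rN/D)$, and by Theorem~\ref{T2}(i) the
total is $\ll2^rX\Lg^{O(1)}/D$.

For $d_1\ne d_1'$ we use the generalized von Neumann inequality
\cite[Lemma 11.4]{TV}. It states that if $p$ is a large prime,
$\ell_1,\dots,\ell_4$ are pairwise non-proportional linear forms on
$\mathbb F_p^2$ and $|f_1|,|f_2|,|f_3|\le1$, then
\[
 \Bigl|\sum_{s,t\in\mathbb F_p}\prod_{i=1}^4f_i(\ell_i(s,t))\Bigr|
 \le p^2\|f_4\|_{U^3(\mathbb F_p)}.
\]
We may extend our sum to the box $|s|\le N$, $0<t\le4N$. This adds only the terms
$s=0$, which give $\lesssim HN$. Take $p\sim20DN$. The forms $d_2t\pm d_1s$ and
$d_2't\pm d_1's$ are pairwise non-proportional modulo $p$, and they do not wrap
around on the box. We detect the box by additive characters modulo $p$, at a cost
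$O(\Lg^2)$. These characters, and the factor
$e(h\lambda Dst)=e(h\lambda x_1^2)e(-h\lambda x_2^2)$, can be absorbed in the
first two functions. Hence the terms with $d_1\ne d_1'$ contribute
$\lesssim HN^{2-c}$.

We conclude that $\Sigma\ll2^{r/2}X\Lg^{O(1)}/D$. The first term in
\eqref{reduce} is therefore $\ll2^{-r/2}P^2\Lg^{O(1)}$, and \eqref{goal} follows.

\subsection{Bound for $I^\sharp$}\label{sharp}

For $\alpha\in\m$ choose a reduced fraction $a/q$ with $q\le N$ and
$|q\lambda\alpha-a|\le1/N$. Let $\m(Z)$ be the set on which
$Z/2<q+X|q\lambda\alpha-a|\le Z$, so that $Z\ll N$. On this set Weyl's inequality,
with the usual transference \cite[Lemma 2.4 and \S2.8, Exercise 2]{Va}, gives
$\sum_{x\sim N}e(\lambda\alpha x^2+\theta x)\lesssim NZ^{-1/2}$ uniformly in
$\theta$. Thus $S_2\lesssim X^{\sigma/100}NZ^{-1/2}$ for $f=f^\sharp$, by
Theorem~\ref{T2}(ii). It suffices to prove
\begin{equation}\label{JZ}
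 \int_{\m(Z)}|S_1S_3|\dx\alpha\lesssim HZ^{1/2}PX^{-\sigma/4}.
\end{equation}
For $Z>X^{1+\sigma}/P$ this follows from \eqref{L2}. So assume that
\begin{equation}\label{Zmax}
 Z\le X^{1+\sigma}/P\le X^{3/7-3\kappa}.
\end{equation}
Where $|\lambda\alpha-a/q|>X^{\sigma-1}$ we have $q<ZX^{-\sigma}$. This part of
$\m(Z)$ has measure $\lesssim HZ^2X^{-1-\sigma}$, so H\"older's inequality and
Lemma~\ref{mean} give \eqref{JZ} for it. The remaining part $\Fa$ lies within
$O(X^{\sigma-1})$ of the set
\[
 \mathcal B=\{a/(\lambda q):\ q\le Z,\ 0<|a|\ll Rq,\ (a,q)=1\},
\]
which has $\lesssim HZ^2$ elements. We shall prove that
\begin{equation}\label{L1}
 \int_\Fa|S_1|\dx\alpha\ll ZX^{-\sigma}\ \text{ in case (A)},\qquad
 \int_\Fa|S_3|\dx\alpha\ll Z^{3/2}PX^{-1-\sigma}\ \text{ in case (B)}.
\end{equation}
By Lemma~\ref{mean} this implies \eqref{JZ}, since, with norms taken over $\Fa$,
\[
 \|S_1S_3\|_1\le\min\bigl(\|S_1\|_1^{1/2}\|S_1\|_2^{1/2}\|S_3\|_4,\
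 \|S_1\|_2\|S_3\|_1^{1/3}\|S_3\|_4^{2/3}\bigr).
\]

Write $\rho(m,z)=\sum\mu(j)$, where $j$ runs over the divisors of $m$ composed of
primes below $z$. The terms with $j\le X^\kappa$ form a type I sum. If
$j>X^\kappa$, multiply its prime factors in increasing order until the product
$l$ first exceeds $X^\kappa$. Then $X^\kappa<l\le X^\kappa z$, and the only
condition linking $l$ and $j/l$ is that the primes of $l$ precede those of $j/l$.
These terms form type II sums.

For any of these sums $S$, partial summation gives
\[
 \int_\Fa|S|\dx\alpha\ll X^{2\sigma-1}\max_{S'}\sum_{\beta\in\mathcal B}|S'(\beta)|,
\]
where $S'$ is $S$ with $n$, or $y$, restricted to a subinterval. In the type II
sums, Perron's formula removes this restriction and the linking condition at a
logarithmic cost \cite[\S3.2]{Ha}. Up to a factor $X^{o(1)}$, we may thus take
$n$, or $y$, equal to $ml$ with weight $a_mb_l$, where $|a_m|,|b_l|\le1$,
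$m\sim M$, $l\sim L$ and $X^\kappa\ll L\ll X^\kappa z$.

\smallskip\noindent\textbf{Case (A), type I.}
For $\beta=a/(\lambda q)\in\mathcal B$ choose a reduced fraction $s/t$ with
$t\le X^{1/2}$ and $|t\beta-s|\le X^{-1/2}$. Suppose that
$t+X|t\beta-s|\sim Y$. By \cite[Lemma 2.2]{Va} and transference,
$S'(\beta)\lesssim X^{4/7+\kappa}+X/Y$. Now $|ta-\lambda qs|\ll ZY/X=o(1)$, so
$0<|qs|\lesssim HZY$. By Lemma~\ref{lattice} and the divisor bound, there are
$\lesssim H^2Z^2Y^2/X$ such points $\beta$. As $Y\ll X^{1/2}$, \eqref{Zmax} gives
\[
 \sum_\beta|S'(\beta)|\lesssim H^2Z^2X^{4/7+\kappa}\le H^2ZX^{1-2\kappa}.
\]

\smallskip\noindent\textbf{Case (A), type II.}
Here $ML\asymp X$ and $LZ^2\ll X^{1-5\kappa}$. Put
$E(\theta)=\sum_ma_me(-m\theta)$, and cut $\R/\mathbb Z$ into $\lceil M\rceil$
equal arcs. By the large sieve, the maxima of $|E|^2$ on these arcs have sum
$O(M^2)$. Hence
\[
 \sum_{\beta,l}|E(l\beta)|\ll M\mathcal N^{1/2},\qquad
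 \mathcal N=\#\{(\beta,l,\beta',l'):\|l\beta-l'\beta'\|\le1/M\}.
\]
For such a quadruple let $j$ be the integer nearest to $l\beta-l'\beta'$, and put
$w=jqq'$, $w'=laq'-l'a'q$. Then
\[
 |w|\lesssim HLZ^2,\qquad|\lambda w-w'|\ll LZ^2/X=o(1).
\]
If $j=0$, then $laq'=l'a'q$, which has $\lesssim HLZ^2$ solutions. If $j\ne0$, fix
$d=(q,q')$. Lemma~\ref{lattice}, applied to $(w/d,w'/d)$, leaves
$\lesssim H^2L^2Z^4/(d^2X)$ choices for $(w,w')$. Each gives $\lesssim1$ choices
for $q$ and $q'$. The product $la$ is then determined modulo $q/d$, so it takes
$\lesssim HLd$ values, and it determines $l'a'$. We sum over $d$ and get
$\mathcal N\lesssim HLZ^2+H^3L^3Z^4/X$. Therefore
\[
 \sum_{\beta,l}|E(l\beta)|\lesssim H^{3/2}ZX\Bigl(\frac1L+\frac{LZ^2}X\Bigr)^{1/2}
 \ll H^{3/2}ZX^{1-\kappa/2}.
\]
This proves the first bound in \eqref{L1}.

\smallskip\noindent\textbf{Case (B), type I.}
By H\"older's inequality and \eqref{smooth},
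\[
 \sum_{j\le X^\kappa}\int_\Fa|G_j|\dx\alpha\lesssim
 X^\kappa(HZ^2X^{\sigma-1})^{3/4}(H^2P^4X^{-8/7})^{1/4}\ll Z^{3/2}PX^{-1-1/50}.
\]

\smallskip\noindent\textbf{Case (B), type II.}
Here $ML\asymp P$ and $XL/P^2\ll X^{-6\kappa}$, so $LZ^2\ll X$ by \eqref{Zmax}.
Put $E(\theta)=\sum_ma_me(\lambda_3m^k\theta)$, and cut the range
$|\theta|\ll RL^k$ into intervals of length $M^{-k}$. By \eqref{L4}, the maxima
of $|E|^4$ on these intervals have sum
\[
 \ll\int\bigl(M^k|E|^4+|E|^3|E'|\bigr)\dx\theta\lesssim HXM^2+M^4 .
\]
Let $\mathcal N$ now count the solutions of $|l^k\beta-l'^k\beta'|\le M^{-k}$. We
bound it by the spacing argument of Fouvry and Iwaniec \cite{FI}. Put $w=aq'$,
$w'=a'q$, and suppose that $|w'|\sim Y\lesssim HZ^2$. Then
$w/w'-(l'/l)^k\ll\eta=Z^2/(XY)$. Fix $d=(w,w')$ and $d'=(l,l')$. The numbers
$w/w'$ are $\gg(d/Y)^2$ apart, the numbers $(l'/l)^k$ are $\gg(d'/L)^2$ apart, and
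all are $\asymp1$. So the number of quadruples $(w,w',l,l')$ is
\[
 \ll\min\Bigl(\frac Yd,\frac L{d'}\Bigr)^2+\eta\Bigl(\frac{YL}{dd'}\Bigr)^2
 \ll\frac{YL}{dd'} .
\]
Hence $\mathcal N\lesssim HZ^2L$, and H\"older's inequality gives
\begin{align*}
 \sum_{\beta,l}|E(l^k\beta)|&\lesssim(HZ^2L)^{1/2}\mathcal N^{1/4}(HXM^2+M^4)^{1/4}\\
 &\lesssim HZ^{3/2}P\Bigl(\frac{XL}{P^2}+\frac1L\Bigr)^{1/4}\ll HZ^{3/2}PX^{-\kappa/4}.
\end{align*}
This proves the second bound in \eqref{L1}, and with it Lemma~\ref{minor}.

\subsection{The sieve}\label{sieve}

Let $\mathcal D=[1,X^{3/7}]\cup(X^{1/2},X^{4/7}]$ and
\[
 W(n)=\rho(n,X^{1/7})\sum_{d\mid n,\ d\in\mathcal D}\mu(d).
\]
This weight is bounded, has the shape (A), and equals $1$ at primes. Put
$W^*=\max(W,0)$ on composite numbers and $W^*=0$ on primes, so that
$\pr\ge W-W^*$. By \eqref{count},
\[
 I(\pr,f_0,\pr;\R)\ge I(W,f_0,\pr;\R)-I(W^*,f_0,\rho(\cdot,P^{1/4});\R).
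\]
Both terms are evaluated by \eqref{major} and Lemma~\ref{minor}. By Buchstab's
theorem, the ratio of $\sum_y\rho(y,P^{1/4})$ to $\sum_y\pr(y)$ tends to
\[
 C=1+\log3+\int_2^3\frac{\log(t-1)}t\dx t<\frac73 .
\]
Also $\sum_n|W(n)|\ll\delta X/\Lg$, with an absolute constant. For small $\delta$
it is therefore enough to prove
\begin{equation}\label{positive}
 \sum_{X<n\le(1+\delta)X}\bigl(W(n)-CW^*(n)\bigr)\ge\frac{\delta X}{50\Lg}.
\end{equation}

Among the $n$ with $\rho(n,X^{1/7})=1$, only $o(X/\Lg)$ fail to be squarefree or
have a divisor within a factor $2$ of $X^{1/7}$, $X^{3/7}$, $X^{1/2}$ or
$X^{4/7}$. We discard them. Each remaining $n$ has $j\le6$ prime factors
$n^{x_i/7}$, with $x_i>1$ and $\sum x_i=7$. For every $d\mid n$, exactly one of
$d$ and $n/d$ lies in $\mathcal D$. By the Prime Number Theorem, the number of
such $n$ with $(x_i)$ in a symmetric polyhedral region $\Omega$ is
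\[
 \frac{\delta X}\Lg\Bigl(\frac7{j!}\int_\Omega
 \frac{\mathrm dx_1\cdots\mathrm dx_{j-1}}{x_1\cdots x_j}+o(1)\Bigr).
\]
We measure contributions to \eqref{positive} in units of $\delta X/\Lg$. The
primes contribute $1$. If $j$ is even, then $\mu(d)=\mu(n/d)$, so
$W(n)=\frac12\sum_{d\mid n}\mu(d)=0$.

If $j=3$, then $W(n)=-2$ when $\max x_i\le3$ or $7/2<\max x_i\le4$, and $W(n)=0$
otherwise. The two regions contribute $-E_1$ and $-E_2$, where
\begin{align*}
 E_1&=\int_1^3\log\frac3{4-x}\,\frac{\mathrm dx}x
 =\mathrm{Li}_2(\tfrac34)-\mathrm{Li}_2(\tfrac14)-\log3\log\tfrac43<0.395,\\
 E_2&=14\int_3^{7/2}\frac{\log(t-1)}{t(7-t)}\dx t\le\frac7{12}\log\frac94<0.474 .
\end{align*}
For $E_1$ we used $7/(x_1x_2x_3)=\sum_{i<i'}1/(x_ix_{i'})$. For $E_2$ we used
$t(7-t)\ge12$ and the concavity of the logarithm.

If $j=5$, let $m$ be the number of pairs with $3<x_i+x_{i'}\le7/2$. Then
$W(n)=1-5+(10-m)-m=6-2m$. No two such pairs are disjoint, so $m\le4$. Hence
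$-2\le W\le6$ and $W-CW^*\ge-8$. Since $x_1\cdots x_5\ge3$, the loss is at most
\[
 8\cdot\frac7{5!}\cdot\frac{2^4}{4!}\cdot\frac13<0.104 .
\]
As $1-0.395-0.474-0.104>1/50$, we obtain \eqref{positive}, and Theorem~\ref{T1}
follows.

\subsection{Remark on the range of $k$}\label{remark}

The main term $NP$ exceeds the size $(XNP)^{1/2}$ suggested by square-root
cancellation by a power of $X$ exactly when $k<2$. Our restriction $k<7/4$ comes
from \S\S\ref{sharp}--\ref{sieve}. The denominators $q$ may be as large as $X/P$.
For $p_1$ this limits the type I level to $X^{1/k}$ and the short type II
variable to $X^{2/k-1}$. At $k=7/4$ these exponents are $4/7$ and $1/7$, and the
weight $W$ has little to spare. The range $7/4\le k<2$ remains open.

\section{The $U^3$-norm of the primes}\label{gowers}

In this section $\lesssim$ and $\gtrsim$ hide factors $N^{o(1)}$. For $f$
supported in $(N,2N]$ put $\widehat f(\theta)=\sum_xf(x)e(\theta x)$ and
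\[
 \|f\|_{U^3}^8=N^{-4}\sum_h\int_0^1
 \Bigl|\sum_xf(x)\overline{f(x+h)}e(\beta x)\Bigr|^4\dx\beta .
\]
This is the Gowers norm. It is invariant under multiplication by quadratic
phases, and $\sum_xf(x)\ll N\|f\|_{U^3}$. The \emph{Fourier norm} of a function
on $(N,2N]$ is the least total variation of a measure $m$ for which the function
equals $\int_0^1e(\theta x)\dx m(\theta)$ there. It is submultiplicative, and it
is $O(\log N)$ for the indicator of an interval.

\begin{Theorem}\label{T2}
For $0<\eps<1/10$ there is $c\in(0,1/2)$ such that, for large $N$, we can write
$f_0=f^\sharp+f^\flat$ with real functions on $(N,2N]$ satisfying
\begin{enumerate}
\item[(i)] $f^\flat(x)\ll\tau(x)(\log N)^{O(1)}$, where $\tau$ is the divisor
function;
\item[(ii)] $f^\sharp$ has Fourier norm at most $N^\eps$;
\item[(iii)] $\|f^\flat\|_{U^3}\le N^{-c}$.
\end{enumerate}
\end{Theorem}

We deduce this from the following lemma, in which $N$ tends to infinity along an
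arbitrary sequence.

\begin{Lemma}\label{bilinear}
Let $f_1(x)=\sum_{ml=x}a_mb_l$, where $|a_m|,|b_l|\le1$, $m\sim M$, $l\sim L$,
$ML\asymp N$ and $N^{\eps_0}\le L\le M$ for a fixed $\eps_0>0$. Let
$f_2\lesssim1$ be supported in $(N,2N]$. Suppose that there are real numbers
$\beta(h)$ with
\begin{equation}\label{corr}
 \Bigl|\sum_xf_1(x)f_2(x+h)e(\beta(h)x)\Bigr|\gtrsim N
\end{equation}
for all $h$ in a set $\mathcal H$ of $\gtrsim N$ integers. Then
$\sup|\widehat{f_2}|\gtrsim N$.
\end{Lemma}

\subsection{Proof of Theorem \ref{T2}}

We use Heath-Brown's approximant \cite{HB}, corrected by characters of small
conductor as in the work of Green \cite{Gr}. Let $Q=N^{\eps/10}$, let $c_q$ be
the Ramanujan sum, and put
\[
 \Lambda^*(x)=\sum_{q\le Q^2}\frac{\mu(q)}{\varphi(q)}c_q(x),\qquad
 \nu(x)=\Bigl(\sum_{p\sim Q^2}\frac1p\Bigr)^{-1}\sum_{p\sim Q^2,\ p\mid x}1 .
\]
With $D(\chi,t)=\sum_xf_0(x)\chi(x)x^{-it}$, define
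\[
 f^\sharp(x)=\Lambda^*(x)\nu(x)\sum_\chi\frac{\overline\chi(x)}{2\pi}
 \int_{-Q}^QD(\chi,t)x^{it-1}\dx t,\qquad f^\flat=f_0-f^\sharp .
\]
Here $\chi$ runs over the primitive characters of conductor $q_\chi\le Q$,
including the trivial one. By Choi and Kumchev \cite[Theorem 1.1]{CK},
\begin{equation}\label{CK}
 \sum_\chi\int_{-Q}^Q|D(\chi,t)|\dx t\ll(N+Q^3N^{11/20})(\log N)^{O(1)}
 \ll N(\log N)^{O(1)}.
\end{equation}
Since $\Lambda^*(x)\ll\tau(x)\log N$ and $\nu(x)\ll\log N$, we get (i). The
Fourier norms of $\Lambda^*$, $\nu$, $\overline\chi$ and $(x/N)^{it-1}$ are
$\lesssim Q^2$, $Q^2$, $Q$ and $Q$ respectively, and (ii) follows. Moreover
$\Lambda^*(pm)=\Lambda^*(m)$ for $p\sim Q^2$. So on $(N,2N]$ the function
$f^\sharp$ is a superposition, of total mass $\lesssim1$, of functions $f_1$ as
in Lemma~\ref{bilinear} with $L=Q^2$.

We next show that, for $q\le Q$ and every interval $J\subset(N,2N]$,
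\begin{equation}\label{AP}
 \sum_{x\in J,\ x\equiv a\ (q)}f^\flat(x)\lesssim N/Q .
\end{equation}
For $q'\le Q^2$, the mean value of $\Lambda^*$ on a class modulo $q'$ is
$q'/\varphi(q')$ if the class is reduced, and $0$ otherwise. Take
$q'=[q,q_\chi]$, and note that the primes in $\nu$ exceed $Q^2$. It follows that
$\Lambda^*\nu\overline\chi\,\mathbf 1_{x\equiv a\,(q)}$ has mean value
$\overline\chi(a)/\varphi(q)$ if $(a,q)=1$ and $q_\chi\mid q$, and mean value $0$
otherwise. Its sums over intervals deviate from the mean by $\lesssim Q^{10}$.
Partial summation and \eqref{CK} give
\[
 \sum_{\substack{x\in J\\x\equiv a\ (q)}}f^\sharp(x)
 =\sum_{x\equiv a\ (q)}\frac{f_0(x)}{2\pi}\int_{-Q}^Q\int_J
 \Bigl(\frac ux\Bigr)^{it}\frac{\mathrm du}u\dx t+O(Q^{12}).
\]
The double integral equals $2\pi\mathbf 1_J(x)$, with an error
$O(\min(1,N/(Q|x-u_0|)))$ for each endpoint $u_0$ of $J$. This proves \eqref{AP}.

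Suppose that (iii) fails for every $c$. Then $\|f^\flat\|_{U^3}\gtrsim1$ along a
sequence of $N$. By Parseval's identity, \eqref{corr} holds with
$f_1=f_2=f^\flat$ for $\gtrsim N$ values of $h$. We decompose the first factor
$f^\flat=f_0-f^\sharp$. Prime powers are negligible, so we may apply Vaughan's
identity, with parameters $N^{1/3}$, to $f_0$. We remove the condition $x\sim N$
by Fourier inversion, which shifts all the $\beta(h)$ by a constant. By the
pigeonhole principle, \eqref{corr} holds for $\gtrsim N$ values of $h$ with
$f_2=f^\flat$ and a single dyadic convolution $f_1$. In it $L\le M$, and either
$L\gg Q^2$, or $a_m$ is a constant multiple of $1$ or of $\log m$.

After passing to a subsequence, either $L\ge N^{\eps_0}$ for some fixed
$\eps_0>0$, or $L\lesssim1$. In the first case Lemma~\ref{bilinear} applies. In
the second, $f_1$ is a superposition of linear phases of total mass $\lesssim1$.
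Either way, $|\widehat{f^\flat}(\theta)|\gtrsim N$ for some $\theta$.

On the other hand, suppose that $(a,q)=1$ and $|\theta-a/q|\le q^{-2}$. Vaughan's
estimate for $f_0$ and the classical bilinear estimate for $f^\sharp$
\cite[\S3.1]{Va} give
\[
 \widehat{f^\flat}(\theta)\lesssim N(q^{-1}+Q^{-2}+q/N)^{1/2}.
\]
By Dirichlet's theorem, it follows that $\theta-a/q\lesssim1/N$ for some
$q\lesssim1$. Then \eqref{AP} and partial summation give
$\widehat{f^\flat}(\theta)\lesssim N/Q$, a contradiction. \qed

\subsection{Proof of Lemma \ref{bilinear}}

We need the following form of Weyl's inequality \cite[Lemma 4.5]{GT}.

\smallskip
(W) \emph{Let $j\in\{1,2\}$ and $\eta\le N^{-1/5}$. If a real polynomial
$\gamma s^j+\dotsb$ is within $\eta$ of an integer for $\gtrsim L$ integers
$s\lesssim L$, then $\|q\gamma\|\lesssim\eta L^{-j}$ for some integer
$1\le q\lesssim1$.}

\smallskip\noindent\textbf{A functional equation for $\beta$.}
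By \eqref{corr} there are coefficients $|c(h,l)|\le1$, vanishing for
$h\notin\mathcal H$, such that
\[
 \sum_{l,x}f_2(x)\sum_ma_mc(x-ml,l)e(\beta(x-ml)ml)\gtrsim N^2 .
\]
Apply Cauchy's inequality in $(l,x)$, call the two copies of the inner variable
$m$ and $m-u$, and put $h=x-ml$. We obtain
\[
 \sum_{l\sim L}\sum_{|u|\le M}\sum_{h,\,h+ul\in\mathcal H}
 \Bigl|\sum_ma_m\overline{a_{m-u}}\,e\bigl(ml(\beta(h)-\beta(h+ul))\bigr)\Bigr|
 \gtrsim N^2M .
\]
So the inner sum has modulus $\gtrsim M$ for $\gtrsim N^2$ of the $O(N^2)$
triples $(l,u,h)$. By the large sieve, for each $u$ the frequencies at which it
is this large lie in $\lesssim1$ arcs of length $1/M$. Hence there are numbers
$\gamma(u)$ with $\|l(\beta(h+ul)-\beta(h))-\gamma(u)\|\le1/M$ for $\gtrsim N^2$
triples, and we may keep only triples with $|u|\gtrsim M$.

Write $h=h_0+su$ with $0\le h_0<|u|$, and put $s'=s+l$ and
$B(s)=\beta(h_0+su)$. For $\gtrsim M^2$ pairs $(u,h_0)$ there are $\gtrsim L^2$
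pairs $s,s'\lesssim L$, with $h_0+su\in\mathcal H$, such that
\begin{equation}\label{FE}
 \bigl\|(s'-s)(B(s')-B(s))-\gamma(u)\bigr\|\le1/M .
\end{equation}
Fix such a pair $(u,h_0)$, and call $s$ and $s'$ neighbours when they form one of
these pairs. Let $\mathcal S$ be a set of $\gtrsim L$ integers $s$, each with
$\gtrsim L$ neighbours $s'$.

\smallskip\noindent\textbf{Linearity of $B$.}
For $1\le T\le L$ there are $s_1'\ne s_2'$, with $|s_1'-s_2'|=TN^{o(1)}$, which
have $\gtrsim L$ common neighbours in $\mathcal S$. To see this, let $L_1$ be the
length of the range of $s$ and $s'$, and let $\eta L_1^2$ be the number of pairs
with $s\in\mathcal S$, so that $\eta\gtrsim1$. Cut the range of $s'$ into blocks
of length $T_1=\min(\eta^{-2}T\log N,L_1)$. By Cauchy's inequality, there are
$\gg\eta^2L_1^2T_1$ triples consisting of an $s\in\mathcal S$ and two of its
neighbours in the same block. At most half of them have $|s_1'-s_2'|$ below a
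small multiple of $\eta^2T_1$, and the assertion follows by averaging.

Subtracting the two instances of \eqref{FE}, we see that $(s_1'-s_2')B(s)$ is
within $2/M$ of an affine function of $s$, modulo $1$. We do this for $T=1$,
$L^{1/2}$ and $L$, shrinking $\mathcal S$ each time. We obtain positive integers
$t_j=L^{j/2}N^{o(1)}$ and real affine functions $\ell_j$ with
\[
 \|t_jB(s)-\ell_j(s)\|\le2/M\qquad(s\in\mathcal S,\ j=0,1,2).
\]
We claim that for each $j$ there is an affine function $\ell$ with
\begin{equation}\label{ind}
 t_0B(s)\equiv\ell(s)+\theta(s)\pmod1,\qquad\theta(s)\lesssim1/(Mt_j)
 \qquad(s\in\mathcal S).
\end{equation}
This is clear for $j=0$. Assume it for some $j\le1$, and put
$\ell'=t_0\ell_{j+1}-t_{j+1}\ell$. Then
\[
 t_{j+1}\theta(s)\equiv\ell'(s)+O(t_0/M)\pmod1,
\]
and the left-hand side is $\lesssim L^{1/2}/M\ll N^{-1/4}$. By (W) there is
$q\lesssim1$ such that $q\ell'$ agrees modulo $1$, on the integers, with an affine
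function $\ell''$ which is $\lesssim L^{1/2}/M$ on $\mathcal S$. Both sides of the
resulting congruence are small, so $qt_{j+1}\theta(s)=\ell''(s)+O(qt_0/M)$ holds
in $\R$. Adding $\ell''/(qt_{j+1})$ to $\ell$ gives \eqref{ind} for $j+1$.

\smallskip\noindent\textbf{Conclusion.}
Take $j=2$ in \eqref{ind}, so that $\theta(s)\lesssim1/N$, and write
$\ell(s)=\gamma_1s+\gamma_0$. Choose $s'$ with $\gtrsim L$ neighbours
$s\in\mathcal S$. For these $s$, \eqref{FE} gives
\[
 \bigl\|(s'-s)(t_0B(s')-\gamma_1s-\gamma_0)-t_0\gamma(u)\bigr\|\lesssim1/M .
\]
By (W), $\|q\gamma_1\|\lesssim1/(ML^2)$ for some $q\lesssim1$. Hence
$\|qt_0B(s)-q\gamma_0\|\lesssim1/N$ on $\mathcal S$. The values of $B$ on
$\mathcal S$ therefore lie in $\lesssim1$ arcs of length $1/N$, and $\gtrsim L^2$
pairs of distinct elements of $\mathcal S$ have their values in the same arc.

Now sum over $(u,h_0)$. A pair $h\ne h'$ arises only when $u\mid h-h'$. By the
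divisor bound, $\|\beta(h)-\beta(h')\|\le1/N$ for $\gtrsim N^2$ pairs of elements
of $\mathcal H$. So $\beta(h)$ lies in a single arc of length $2/N$ for
$\gtrsim N$ values of $h$. After cutting this arc into $\lesssim1$ pieces, we may
replace $\beta(h)$ in \eqref{corr} by a constant $\beta$, still for $\gtrsim N$
values of $h$. Parseval's identity gives
\[
 N^3\lesssim\sum_h\Bigl|\sum_xf_1(x)e(\beta x)f_2(x+h)\Bigr|^2
 \le\sup|\widehat{f_2}|^2\sum_x|f_1(x)|^2\lesssim N\sup|\widehat{f_2}|^2,
\]
and the lemma is proved. \qed

\end{document}
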